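\documentclass[11pt]{article}
\usepackage{amsmath,amssymb,amsthm}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}

\title{A short proof of the genus formula for $K_{n,n,1}$}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Kurauskas proved that for even $n$ the graph $K_{n,n}$ has an embedding of genus
$\lceil (n-1)(n-2)/4\rceil$ with a Hamiltonian face, which determines the genus of
$K_{n,n,1}$. We give a one-page proof: in the standard quadrangular embedding of
$K_{n,n}$, move $n-2$ independent edges onto new handles, four at a time.
A separate short induction recovers the known result for odd $n$.
\end{abstract}

\section{Introduction}

We use the standard language of topological graph theory \cite{gt}. Write
$\mathbb{S}_g$ for the closed orientable surface with $g$ handles, and $g(G)$ for the
least $g$ such that the graph $G$ embeds in $\mathbb{S}_g$. An embedding is
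\emph{2-cell} if all its faces are open discs. A 2-cell embedding of a connected simple
graph is specified by a \emph{rotation} at each vertex, that is, a cyclic order of its
neighbours. The boundary walk of a face continues from an arc $(x,y)$ to the arc $(y,z)$,
where $z$ follows $x$ in the rotation at $y$. We name a face by this walk, and call it
\emph{Hamiltonian} if the walk is a Hamiltonian cycle. The numbers of vertices, edges and
faces satisfy Euler's formula $v-e+f=2-2g$.

A theorem of Ringel \cite{ringel} states that
\begin{equation}\label{eq.ringel}
  g(K_{p,q})=\left\lceil \frac{(p-2)(q-2)}{4}\right\rceil \qquad (p,q\ge 2),
\end{equation}
the lower bound being immediate from Euler's formula. White \cite{white69} conjectured
that $g(K_{n,r,s})=g(K_{n,r+s})$ whenever $n\ge r\ge s$. Ellingham, Stephens and Zha
\cite{esz} solved the non-orientable version of the problem. They have also announced a
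solution of the orientable one (see \cite{ks}), although the recent paper \cite{pm} still
lists it as open.

For $K_{n,n,1}$ the conjectured genus is $L(n)=\lceil (n-1)(n-2)/4\rceil$. We give a new
proof of the following result.

\begin{theorem}[Kurauskas \cite{kur}]\label{thm.main}
Let $n\ge2$ be even. Then $K_{n,n}$ has a 2-cell embedding in $\mathbb{S}_{L(n)}$ with a
Hamiltonian face.
\end{theorem}

A new vertex placed in the Hamiltonian face can be joined to all the others. Since also
$K_{n+1,n}\subseteq K_{n,n,1}$, the theorem gives $g(K_{n,n,1})=L(n)$.

The proof in \cite{kur}, the only earlier one we know for all even $n$, splices together
four embeddings of smaller complete bipartite graphs and traces the resulting faces. It
has different constructions for $n\equiv0$ and $n\equiv2 \pmod 4$, each with its own four
labellings, and the second needs an additional gluing. Our proof uses one embedding and
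one construction. We delete the inner rungs of a ladder of faces, which opens a
Hamiltonian face, and redraw them on handles elsewhere. Nothing is assumed beyond the
facts in the first paragraph.

The ingredients are classical. The starting embedding is Ringel's, and its diagonal band
of faces, our ladder, was already used in each of the four pieces in \cite{kur}. Deleting
edges and restoring them over a handle is familiar from the Map Colour Theorem
\cite{mct}. Handles that carry four edges between two quadrilaterals were used by White
\cite{white70} and Pisanski \cite{pis}. What we add is the observation that the symmetry
exchanging the two parts of Ringel's embedding supplies exactly the pairs of
quadrilaterals needed for the rungs.

Kurauskas conjectured the corresponding statement for odd $n$. The odd case was settled
by Lv and Chen \cite{lc}, who, according to the account in \cite{ley}, also insert handles,
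each carrying four or five edges. As a supplement we prove it by a short induction.

\begin{theorem}\label{thm.odd}
The conclusion of Theorem~\ref{thm.main} also holds for every odd $n\ge3$.
\end{theorem}

The proof of Theorem~\ref{thm.main} is entirely contained in Section~\ref{sec.proofs} and
can be read first.

\section{Road interchanges}

The problem comes from a model of road junctions, which \cite{kur} bases on an idea of
Krasauskas and Skopenkov. Each of $n$ roads gives one vertex for its incoming traffic and
one for its outgoing traffic. If no driver is to change lanes, every entrance needs its
own lane to every exit, so the lanes form $K_{n,n}$. The perimeter of the junction bounds
a Hamiltonian face, and the bridges are the handles of the surface.

Any such surface contains $K_{n,n,1}$, so at least $L(n)$ bridges are needed. The two
theorems say that $L(n)$ bridges suffice.

\section{Solutions for small $n$}\label{sec.small}

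The case $n=6$ shows the whole idea. Ringel's embedding of $K_{6,6}$
(Lemma~\ref{lem.ringel} below) has genus 4, and five of its faces form the ladder
\[
\begin{array}{ccccccccccc}
u_0&-&v_1&-&u_2&-&v_3&-&u_4&-&v_5\\
|  & &\vdots& &\vdots& &\vdots& &\vdots& &|\\
v_0&-&u_1&-&v_2&-&u_3&-&v_4&-&u_5
\end{array}
\]
Deleting the four dotted rungs creates a Hamiltonian face. All four can be redrawn on a
single handle between the faces $(u_1,v_3,u_2,v_4)$ and $(u_3,v_1,u_4,v_2)$. The result
has genus $5=L(6)$, and its other 15 faces are 4-cycles.

The next two embeddings are needed only for Theorem~\ref{thm.odd}. Solutions of these
sizes were already found in \cite{kur}. The parts are the even and the odd elements of
$\mathbb{Z}_{2n}$. For $n=3$, give each vertex $i$ the rotation $(i-1,i+1,i+3)$. The faces
are $012345$, $103254$ and $214305$, so the genus is $1=L(3)$. For $n=5$, take the
rotations
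\[
\begin{array}{lllll}
0:91753 & 1:02864 & 2:13975 & 3:24068 & 4:35719\\
5:46082 & 6:57913 & 7:68042 & 8:79315 & 9:80462.
\end{array}
\]
The faces are $0123456789$ and
\[
1074,\ 2185,\ 3298,\ 4309,\ 5472,\ 6503,\ 7692,\ 8705,\ 9614,\ 6381,
\]
so the genus is $3=L(5)$.

\section{Proofs}\label{sec.proofs}

We begin by verifying the standard embedding.

\begin{lemma}[Ringel \cite{ringel}]\label{lem.ringel}
Let $n$ be even. The graph $K_{n,n}$ with parts $\{u_i: i\in\mathbb{Z}_n\}$ and
$\{v_i: i\in\mathbb{Z}_n\}$ has a 2-cell embedding of genus $(n-2)^2/4$ whose faces are
\[
Q_{s,t}=\begin{cases}
(u_s,v_t,u_{s+1},v_{t+1}), & s,t\in\mathbb{Z}_n \text{ both odd},\\
(u_s,v_{t+1},u_{s+1},v_t), & s,t\in\mathbb{Z}_n \text{ both even}.
\end{cases}
\]
\end{lemma}

\begin{proof}
Order the neighbours by increasing index at $u_i$ for even $i$ and at $v_i$ for odd $i$,
and by decreasing index at the other vertices. Each $Q_{s,t}$ obeys these rotations at its
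four corners, so it is a face. Every arc occurs in exactly one $Q_{s,t}$, so there are
$n^2/2$ faces. Euler's formula $2n-n^2+n^2/2=2-2g$ gives the genus.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm.main}]
Start with the embedding of Lemma~\ref{lem.ringel}, and write $e_i=u_iv_i$.

\emph{Opening the face.} The two faces on the edge $e_i$ are $Q_{i-1,i-1}$ and $Q_{i,i}$.
Delete $e_1,\dots,e_{n-2}$ in turn. Each deletion merges two distinct faces, so the
embedding remains 2-cell. In the end $Q_{0,0},\dots,Q_{n-2,n-2}$ have merged into the
Hamiltonian face
\[
H=(u_0,v_1,u_2,\dots,u_{n-2},v_{n-1},\ u_{n-1},v_{n-2},\dots,v_2,u_1,v_0).
\]
The faces $Q_{s,t}$ with $s\ne t$ are unchanged.

\emph{Restoring the edges.} Let $s,t\in\mathbb{Z}_n$ be odd and distinct. Write
$Q_{s,t}$ forwards and $Q_{t,s}$ backwards:
\[
\begin{array}{lcccc}
Q_{s,t}\text{ forwards:}  & u_s & v_t & u_{s+1} & v_{t+1}\\
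Q_{t,s}\text{ backwards:} & v_s & u_t & v_{s+1} & u_{t+1}.
\end{array}
\]
Cut a hole in each of these two faces and join the holes by a tube, keeping the surface
orientable. This adds one handle and turns the two faces into a cylinder. The two boundary
walks of an oriented cylinder go round it in opposite directions, so the two rows above go
round it in the same direction. Hence the four columns, which are the edges
$e_s,e_t,e_{s+1},e_{t+1}$, can be drawn along the cylinder without crossings. Any nonempty
set of them cuts the cylinder into discs.

Do this for $(s,t)=(4k-3,4k-1)$, $k=1,\dots,h$, where
$h=\lfloor n/4\rfloor=\lceil (n-2)/4\rceil$. The $2h$ faces involved are distinct, and
none of them is $H$. The $k$-th handle can carry $e_{4k-3},e_{4k-2},e_{4k-1},e_{4k}$. Draw
on it those of the four that were deleted; these always include $e_{4k-3}$. Since
$4h\ge n-2$, every deleted edge is restored exactly once. We obtain a 2-cell embedding of
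$K_{n,n}$ which has $H$ as a face and has genus
\[
\frac{(n-2)^2}{4}+\left\lceil\frac{n-2}{4}\right\rceil
=\left\lceil\frac{(n-1)(n-2)}{4}\right\rceil. \qedhere
\]
\end{proof}

\bigskip

The rest of the paper concerns odd $n$. Here we use (\ref{eq.ringel}) and Bouchet's
\emph{diamond sum} \cite{bouchet}. A variant of this operation that enlarges both parts of
a bipartite graph, as we shall do, was used by Mohar \cite{mohar}.

Take 2-cell embeddings of $K_{p,d}$ and $K_{q,d}$ in which all faces are cycles. Choose
vertices $x$ and $x'$ in the parts of sizes $p$ and $q$, with rotations
$(y_1,\dots,y_d)$ and $(y'_d,\dots,y'_1)$. From the first surface cut out a disc that
contains $x$ and its edges, has the $y_i$ on its boundary, and otherwise misses the graph.
Do the same at $x'$, and glue the two boundaries so that $y_i=y_i'$. The result is an
orientable 2-cell embedding of $K_{p+q-2,d}$, and the genera add.

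In the rotation at $y_i$, the entry $x$ is replaced by a block of $q-1$ vertices. The faces
through $(y_i,x,y_{i+1})$ and $(y'_{i+1},x',y'_i)$, with indices modulo $d$, lose $x$ and
$x'$, and the two remaining paths bound one new face. If the second face is a 4-cycle, the
new face is the first one with $x$ replaced by a new vertex, so it is again a cycle. All
other faces are unchanged.

\begin{proof}[Proof of Theorem~\ref{thm.odd}]
We prove the theorem with the extra requirement that all faces are cycles.
Section~\ref{sec.small} covers $n=3$ and $n=5$, so it suffices to pass from such an
embedding $\mathcal{R}_n$ of $K_{n,n}$ to one of $K_{n+4,n+4}$. Let $\mathcal{R}_6$ be the
embedding of $K_{6,6}$ constructed above. By (\ref{eq.ringel}), $K_{n,6}$ has a 2-cell
embedding $\mathcal{Q}$ of genus $n-2$, and by Euler's formula all its faces are 4-cycles.

Let $(a,b)$ be $(n,6)$ or $(6,n)$, and let $(\dots,y,x,z,\dots)$ be a Hamiltonian face of
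$\mathcal{R}_a$. Take the diamond sum of $\mathcal{R}_a$ at $z$ with a copy of
$\mathcal{Q}$ at a vertex of degree $a$. This gives an embedding $\mathcal{R}'_a$ of
$K_{n+4,a}$ whose faces are cycles. The Hamiltonian face becomes a $2a$-cycle
$C_a=(\dots,y,x,w,\dots)$ containing the whole part of size $a$. Here $w$ is the first of
the $b-1$ vertices that replace $z$ in the rotation at $x$. That rotation therefore reads
\[
w,\quad b-2\text{ vertices not on }C_a,\quad a-2\text{ vertices on }C_a,\quad y.
\]

Now take the diamond sum of $\mathcal{R}'_n$ and $\mathcal{R}'_6$ at their vertices $x$,
matching this list for $a=n$ with the reverse of the list for $a=6$. We get an embedding of
$K_{n+4,n+4}$. The first and last of the identified vertices lie on both $C_n$ and $C_6$,
and each of the others lies on exactly one of them. So $C_n$ and $C_6$ merge into a
Hamiltonian face. The remaining faces are cycles, because every face of $\mathcal{R}'_6$
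other than $C_6$ is a 4-cycle. The genus is $L(n)+5+2(n-2)=L(n+4)$.
\end{proof}

\end{document}
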